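\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{On long sequences without tiny zero-sum subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11P70, 20K01}
\keywords{zero-sum sequences, cross number, smooth sequences, cyclic groups}

\begin{abstract}
Let $G$ be a cyclic group of order $n$. A nonempty zero-sum sequence over $G$
is called tiny if the reciprocals of the orders of its terms add up to at most
$1$. Zhong proved that, for fixed $\epsilon>0$ and large $n$, every sequence of
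length at least $(\frac12+\epsilon)n$ without tiny zero-sum subsequences is
smooth. We give a short proof from the pigeonhole principle and one induction.
It assumes neither the theorem of Kleitman and Lemke nor the structure theorem
of Savchev--Chen and Yuan. The former is not needed, and the latter is
recovered in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written additively, and let
$S=g_1\bdot\ldots\bdot g_\ell$ be a sequence over $G$. Its cross number is
$\mathsf k(S)=\sum_{i=1}^{\ell}1/\ord(g_i)$. If $S$ is nonempty, has sum zero,
and satisfies $\mathsf k(S)\le1$, then it is a \emph{tiny zero-sum sequence}
(in multiplicative notation, a tiny product-one sequence). The least length
which forces a tiny zero-sum subsequence is denoted by $\mathsf{ti}(G)$.
Background on this kind of invariant can be found in \cite{Ga-Ge06,Ge09}.

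The subject began with a question of Erd\H os and Lemke: does every list of $n$
divisors of $n$ have a sublist with sum $n$? Kleitman and Lemke \cite{Le-Kl89}
answered it by showing that $\mathsf{ti}(G)=|G|$ for cyclic $G$, and Chung
\cite{Ch89} gave a proof by graph pebbling. Geroldinger \cite{Ge93} extended the
bound $\mathsf{ti}(G)\le|G|$ to all finite abelian groups, and Girard
\cite{Gi12} found the order of magnitude of $\mathsf{ti}(G)$ for groups of fixed
rank. For recent work on groups of rank two see \cite{Mu-Qi-Ya26}, and for
subsequences of cross number exactly $1$ see \cite{Ga-Mu26}.

The inverse problem asks what a long sequence without tiny zero-sum
subsequences looks like. For cyclic groups Zhong \cite[Theorem 1.1]{Zh20} gave
the following answer in terms of smooth sequences (see Definition \ref{de1}).

\begin{theorem}\label{th1}
Given $\epsilon>0$, there is an $N_\epsilon\in\N$ with the following property.
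If $G$ is cyclic of order $n\ge N_\epsilon$ and $S$ is a sequence over $G$ of
length $|S|\ge(\frac12+\epsilon)n$ without tiny zero-sum subsequences, then $S$
is smooth.
\end{theorem}

Zhong's proof rests on three earlier results: the theorem of Kleitman and Lemke,
the fact that minimal zero-sum sequences over cyclic $p$-groups are tiny, and
the theorem of Savchev--Chen \cite{Sa-Ch07} and Yuan \cite{Yu07} that zero-sum
free sequences of length greater than $n/2$ are smooth. In this note we prove
Theorem \ref{th1} without quoting any of them. We keep Zhong's plan, which is to
find a subsequence of length greater than $n/2$ and cross number less than $1$,
show that it is smooth, and then put the other terms back. Two observations make
the proof short.

First, the subsequence can be found by the pigeonhole principle alone. We cut
the terms of each order into packets of cross number exactly $1/d$, for one
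suitable divisor $d$ of $n$. There are fewer than $d$ packets, and only $o(n)$
terms stay outside them. Replacing blocks of terms by their sums is the usual
method here \cite{Le-Kl89,Ch89,Gi12,Zh20}; the point is that its crudest form
suffices.

Second, the theorem of Savchev--Chen and Yuan follows from a direct induction on
the length, once it is stated in the stronger form due to Lev
\cite[Theorem 2]{Le21} (Lemma \ref{le2} below). The induction step uses that, of
two distinct terms of a zero-sum free sequence, one can be deleted with the loss
of at least two subsequence sums. This fact is \cite[Claim 3]{Le21}. It comes
from \cite[Proposition 2]{Sa-Ch07}, which builds on a description of sets of
subsequence sums by Smith and Freeze \cite{Sm-Fr01}. We verify it directly, and
the induction replaces the rearrangement arguments of \cite{Sa-Ch07,Le21}.

Section \ref{s2} fixes the notation, and Section \ref{s3} contains the whole
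proof.

\section{Preliminaries}\label{s2}

We write $\N$ for the positive integers and $[a,b]=\{x\in\Z\colon a\le x\le b\}$.
Let $G$ be a finite abelian group. A \emph{sequence} over $G$ is a finite
multiset of elements of $G$. We write $S\bdot T$ for concatenation, $g^{[\ell]}$
for $\ell$ copies of $g$, and $T\mid S$ if $T$ is a subsequence of $S$. In the
last case $S\bdot T^{[-1]}$ consists of the remaining terms. For a sequence $S$
we denote by
\begin{itemize}
\item $|S|$ its length and $\sigma(S)$ the sum of its terms, and by
\item $\Sigma_0(S)=\{\sigma(T)\colon T\mid S\}$ its set of subsequence sums,
where the empty subsequence is allowed and has sum $0$.
\end{itemize}
We call $S$ \emph{zero-sum free} if no nonempty subsequence has sum $0$. The
pigeonhole principle enters in the following form.
\begin{itemize}
\item[(P)] \emph{If $H\subset K$ are subgroups of $G$ with $(K:H)=t$, then every
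sequence of $t$ terms from $K$ has a nonempty subsequence with sum in $H$.}
\end{itemize}
Indeed, two of the $t+1$ partial sums, counting the empty one, are congruent
modulo $H$.

\section{On cyclic groups}\label{s3}

Throughout this section $G$ is a cyclic group of order $n$.

\begin{definition}\label{de1}
Let $g\in G$. A nonempty sequence $T$ over $G$ is \emph{$g$-smooth} if
$T=(n_1g)\bdot\ldots\bdot(n_\ell g)$ with $n_1,\ldots,n_\ell\in\N$, where
$s=n_1+\ldots+n_\ell<\ord(g)$ and every integer in $[0,s]$ is a sum of some of
the $n_i$. It is \emph{smooth} if it is $g$-smooth for a generator $g$ of $G$.
\end{definition}

Given $s<\ord(g)$, the condition on $[0,s]$ says exactly that the sums of the
nonempty subsequences of $T$ are $g,2g,\ldots,sg$. So smoothness has the same
meaning as in \cite[Definition 3.1]{Zh20}. Every $g$-smooth sequence $T$
satisfies
\begin{equation}\label{eq1}
|T|<s+1=|\Sigma_0(T)|\le\ord(g).
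\end{equation}

The first lemma adds one term to a $g$-smooth sequence. It combines
\cite[Lemma 3.2]{Zh20} with a step in the proof of \cite[Theorem 7]{Sa-Ch07}.

\begin{lemma}\label{le1}
Let $T$ be $g$-smooth, and let $h\in G$ be such that $\Sigma_0(T)$ meets
$h+\Sigma_0(T)$. If $T\bdot h$ has no tiny zero-sum subsequence, then $T\bdot h$
is $g$-smooth.
\end{lemma}

\begin{proof}
Let $n_1,\ldots,n_\ell$ and $s$ be as in Definition \ref{de1}, and put
$N=\ord(g)$. Since $h$ is a difference of two multiples of $g$, we have $h=mg$
with $m\in[1,N]$.

Suppose that $m+s\ge N$. Then $N-m\in[0,s]$, so $m+\sum_{i\in I}n_i=N$ for some
$I\subset[1,\ell]$. Thus $h$ and the terms $n_ig$ with $i\in I$ form a zero-sum
sequence. It is tiny, because $1/\ord(xg)=\gcd(x,N)/N\le x/N$ for all $x\in\N$.
This is excluded.

Hence $m+s<N$. The intervals $[0,s]$ and $[m,m+s]$ lie in $[0,N-1]$ and meet
modulo $N$, so they meet in $\Z$. Their union is therefore $[0,m+s]$, and
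$T\bdot h$ is $g$-smooth.
\end{proof}

\begin{lemma}\label{le2}
Let $W$ be a nonempty zero-sum free sequence over $G$ with
$|\Sigma_0(W)|<2|W|$. Then $W$ is $g$-smooth for some $g\in G$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W=g^{[\ell]}$, then $\ell<\ord(g)$ and $W$ is
$g$-smooth. So let $a\ne b$ be terms of $W$, and put
\[
X=\Sigma_0(W),\qquad A=\Sigma_0(W\bdot a^{[-1]}),\qquad
B=\Sigma_0(W\bdot b^{[-1]}).
\]
A proper subsequence of $W$ cannot have sum $\sigma(W)$, as its complement would
have sum $0$. Hence $A$ and $B$ lie in $X\setminus\{\sigma(W)\}$. Also $a+A$ and
$b+B$ lie in $X\setminus\{0\}$.

Suppose that $A$ and $B$ both have $|X|-1$ elements. Then these four inclusions
are equalities, so $A=B$ and
\[
a+A=b+A=X\setminus\{0\}.
\]
From $a\in a+A=b+A$ we get $a-b\in A\setminus\{0\}\subset a+A$. Thus $-b\in A$
and $0\in b+A$, a contradiction.

By symmetry we may therefore assume that $|A|\le|X|-2<2(|W|-1)$. By induction
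$W\bdot a^{[-1]}$ is $g$-smooth for some $g$, and $|A|\ge|W|$ by \eqref{eq1}.
The sets $A$ and $a+A$ lie in $X$ and $|X|<2|W|\le2|A|$, so they meet. Now $W$
is $g$-smooth by Lemma \ref{le1}.
\end{proof}

\begin{theorem}\label{th2}
Let $d$ be a divisor of $n$ such that every divisor of $n$ is a multiple of $d$
or a divisor of $n/d$, and put $E=\sum_{f\mid n/d}f$. If a sequence $S$ over $G$
has no tiny zero-sum subsequence and $|S|\ge\frac n2+2E$, then $S$ is smooth.
\end{theorem}

\begin{proof}
For $e\mid n$ let $G_e$ be the subgroup of order $e$; it contains all elements
of order $e$. Whenever $d\mid e\mid n$, cut the terms of $S$ of order $e$ into
\emph{packets} of exactly $e/d$ terms, leaving fewer than $e/d$ over. Each
packet has cross number $1/d$. By (P), applied to $G_d\subset G_e$, it has a
nonempty subsequence with sum in $G_d$.

If there were $d$ packets, then by (P) some nonempty selection of these $d$ sums
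would add up to $0$. This would give a nonempty zero-sum subsequence of $S$ with
cross number at most $d\cdot\frac1d=1$. So there are fewer than $d$ packets.
Their concatenation $W$ has $\mathsf k(W)<1$, and hence $W$ is zero-sum free.

We count the terms outside $W$. Fewer than $\sum_{d\mid e\mid n}e/d=E$ terms were
left over in the cutting. Every other term has an order $e$ dividing $n/d$.
There are fewer than $e$ terms of order $e$, since by (P) any $e$ of them contain
a tiny zero-sum subsequence. Therefore $|W|>|S|-2E\ge n/2$.

Now $|\Sigma_0(W)|\le n<2|W|$, so $W$ is $g$-smooth for some $g$ by Lemma
\ref{le2}. By \eqref{eq1}, both $\ord(g)$ and $|\Sigma_0(W)|$ exceed $n/2$. Thus
$g$ generates $G$, and every subset of $G$ containing $\Sigma_0(W)$ meets all of
its own translates. Adding the remaining terms of $S$ one at a time by Lemma
\ref{le1}, we find that $S$ is $g$-smooth.
\end{proof}

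\begin{proof}[Proof of Theorem \ref{th1}]
Put $D=\lceil16/\epsilon^2\rceil$ and $N_\epsilon=(D!)^2+1$. Let
$n=p_1^{r_1}\cdots p_t^{r_t}\ge N_\epsilon$ with distinct primes $p_i$ and
$r_i\in\N$. Let $d$ be the largest of the numbers $p_i^{\lceil r_i/2\rceil}$,
say $d=p_1^{\lceil r_1/2\rceil}$. Each of these numbers divides $d!$, so $n$
divides $(d!)^2$ and $d>D$.

If a divisor of $n$ is not a multiple of $d$, then $p_1$ occurs in it with
exponent at most $\lceil r_1/2\rceil-1\le r_1-\lceil r_1/2\rceil$, and so it
divides $n/d$. Thus $d$ satisfies the hypothesis of Theorem \ref{th2}. All $p_i$
are at most $d$, and $j(j-2)\le(j-1)^2$ for every $j$. Hence
\[
\frac{E}{n/d}=\sum_{f\mid n/d}\frac1f
\le\prod_{i=1}^t\frac{p_i}{p_i-1}
\le2\prod_{\substack{3\le j\le d\\ j\text{ odd}}}\frac{j}{j-1}
\le2\prod_{\substack{3\le j\le d\\ j\text{ odd}}}\sqrt{\frac{j}{j-2}}
\le2\sqrt d .
\]
So $2E\le4n/\sqrt d\le\epsilon n$, and Theorem \ref{th2} applies to $S$.
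\end{proof}

\begin{remark}
1. Theorem \ref{th1} fails for $\epsilon=0$. Let $n=2m$ with $m\ge3$ odd, let $g$
generate $G$, and put $S=(2g)^{[m-1]}\bdot(mg)\bdot((m+2)g)$, so that
$|S|=\frac n2+1$. A zero-sum subsequence contains both of the last two terms or
neither, and it follows that the only nonempty one is $S$ itself. As
$\mathsf k(S)=\frac32-\frac1n>1$, the sequence $S$ has no tiny zero-sum
subsequence. It is not smooth, since its sum is $0$.

2. For particular $n$, such as prime powers, the explicit bound of
\cite[Theorem 3.5]{Zh20} is better than that of Theorem \ref{th2}. We have not
reproved that bound, nor its applications in \cite{Zh20} to dihedral and
dicyclic groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ch89}
F.R.K. Chung, \emph{Pebbling in hypercubes}, SIAM J. Discrete Math. \textbf{2}
(1989), 467--472.

\bibitem{Ga-Ge06}
W. Gao and A. Geroldinger, \emph{Zero-sum problems in finite abelian groups: a
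survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{Ga-Mu26}
W. Gao and Y. Mu, \emph{Zero-sum subsequences of cross number $1$ over cyclic
groups}, arXiv:2611.23852.

\bibitem{Ge93}
A. Geroldinger, \emph{On a conjecture of Kleitman and Lemke}, J. Number Theory
\textbf{44} (1993), 60--65.

\bibitem{Ge09}
A. Geroldinger, \emph{Additive group theory and non-unique factorizations}, in:
Combinatorial Number Theory and Additive Group Theory, Birkh\"auser, 2009,
1--86.

\bibitem{Gi12}
B. Girard, \emph{On a combinatorial problem of Erd\H os, Kleitman and Lemke},
Adv. Math. \textbf{231} (2012), 1843--1857.

\bibitem{Le-Kl89}
P. Lemke and D. Kleitman, \emph{An addition theorem on the integers modulo $n$},
J. Number Theory \textbf{31} (1989), 335--345.

\bibitem{Le21}
V.F. Lev, \emph{Zero-sum-free sequences with few subsequence sums},
arXiv:2110.01081.

\bibitem{Mu-Qi-Ya26}
Y. Mu, H. Qi, and W. Yang, \emph{Tiny zero-sum subsequences over finite abelian
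groups of rank two}, arXiv:2612.46627.

\bibitem{Sa-Ch07}
S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups},
Discrete Math. \textbf{307} (2007), 2671--2679.

\bibitem{Sm-Fr01}
W.W. Smith and M. Freeze, \emph{Sumsets of zerofree sequences}, Arab. J. Sci.
Eng. Sect. C \textbf{26} (2001), 97--105.

\bibitem{Yu07}
P. Yuan, \emph{On the index of minimal zero-sum sequences over finite cyclic
groups}, J. Combin. Theory Ser. A \textbf{114} (2007), 1545--1551.

\bibitem{Zh20}
Q. Zhong, \emph{On an inverse problem of Erd\H os, Kleitman, and Lemke},
arXiv:2002.11811.

\end{thebibliography}

\end{document}
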